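\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\WW{{\mathcal W}}
\def\BB{{\mathcal B}}
\def\EE{{\mathcal E}}
\def\PP{{\mathcal P}}
\def\e{{\mathbf e}}
\def\one{{\mathbf 1}}
\def\wB{{\widetilde B}}
\def\Mat{\operatorname{Mat}}
\def\Net{\operatorname{Net}}
\def\Tr{\operatorname{Tr}}
\def\s{\operatorname{sign}}

\begin{document}

\title{Poisson Brackets of Directed Networks in a Disk via Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gekhtman, Shapiro and Vainshtein that Postnikov's boundary measurement map takes each of the universal quadratic brackets on edge weights to an R-matrix Poisson homogeneous structure on the Grassmannian. The proof applies a discrete Stokes formula twice, and it covers all six parameters, directed cycles and interlacing sources and sinks at once. The same formula gives the compatibility of these structures with the cluster algebra on the Grassmannian.
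\end{abstract}

\maketitle

\section{Introduction}

A weighted directed graph in a disk defines a matrix whose entries are sums over paths between boundary vertices. For acyclic graphs this is a classical source of totally nonnegative matrices \cite{Li}. Postnikov \cite{P} allowed directed cycles and arbitrary positions of sources and sinks, and obtained a map from the space of edge weights to the Grassmannian.

Gekhtman, Shapiro and Vainshtein \cite{GSV2} proved that this map is Poisson. Its domain carries a 6-parameter family of brackets assembled from local brackets at the vertices, and its target carries a 2-parameter family of Poisson homogeneous structures. They also proved that the latter are compatible with the cluster algebra of \cite{GSV1}. Our goal is a simpler proof of these results in their full generality.

The proof in \cite{GSV2} is an induction on the number of internal vertices, whose step splits into cases according to the cyclic order of boundary vertices. The Jacobi identity needs a second case analysis, and the agreement of different cells of the Grassmannian needs a computation with Pl\"ucker coordinates. Chekhov and Shapiro \cite{CS} proved a quantum counterpart for the standard member of the family, first for acyclic networks and then for networks with cycles. Arthamonov, Ovenhouse and Shapiro \cite[Theorem 24]{AOS} proved a noncommutative version by gluing one-vertex networks, assuming that there are no cycles and that sources are separated from sinks.

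We compute the bracket directly, with no induction on the network. The derivatives of a boundary measurement with respect to the logarithms of the weights form a flow. The bracket of two measurements equals $\alpha\WW+\beta\BB$, where $\WW$ and $\BB$ are sums of $2\times2$ determinants of the two flows over white and black vertices. By a Stokes formula, $\WW+\BB$ is a boundary term. Interchanging the two sources preserves $\WW$ and changes the sign of $\BB$, so $\WW-\BB$ is a boundary term as well. These two boundary terms are the two terms of the answer.

This use of the interchange appears to be new, although it resembles the exchange of tails in Lindstr\"om's lemma. The other ingredients are familiar. Up to normalization, $\WW\pm\BB$ are versions of the intersection pairings on a surface and on its conjugate, used by Goncharov and Kenyon \cite{GK}; for brackets of individual paths see also \cite{O}. The boundary term is the linking number of Labourie \cite{La}, which Sun \cite{Su} related to the brackets of \cite{GSV2}. Winding signs are converted to local data in \cite{AG,I}. The bridges of Lemma~\ref{dense} realize the action of elementary matrices from \cite[Section 4.4]{GSV2}, and the hook weights of Section~\ref{cluster} are Cauchon's variables in the path model of \cite{C,P}. None of the results of \cite{GSV2} is used in the proofs; we refer to them by their numbers in the arXiv version.

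In Section~\ref{networks} we write boundary measurements as entries of an inverse matrix and show that their values are dense. Section~\ref{matrices} contains the main computation, see Theorem~\ref{main}. In Section~\ref{grass} we identify its outcome with R-matrix brackets on $GL_n$ and on the Grassmannian, see Theorems~\ref{square}, \ref{gr} and~\ref{homog}. Section~\ref{cluster} treats the cluster algebra, see Theorem~\ref{compat}.

\section{Perfect networks and the boundary measurement map}\label{networks}

\subsection{Networks and weights of paths}
A {\it perfect network\/} $N$ is a directed graph $(V,E)$ without loops or parallel edges, embedded in a disk and subject to the following conditions. The boundary vertices $b_1,\dots,b_n$, listed counterclockwise, have degree one. They are divided into {\it sources\/} $b_i$, $i\in I$, and {\it sinks\/} $b_j$, $j\in J$. Every internal vertex is trivalent and is either {\it white\/}, with a single incoming edge, or {\it black\/}, with a single outgoing edge. The edge weights $w_e$ are the coordinates on $\EE_N=(\R\setminus0)^E$. We write $\Net_{I,J}$ for the set of such networks and put $k=|I|$, $m=|J|$. We assume that $k,m\ge1$ and $n\ge3$; otherwise the targets of our maps have dimension at most one and carry only the zero bracket.

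Draw $N$ with polygonal edges inside a convex polygon with vertices $b_1,\dots,b_n$, and fix a generic vector $l$. Call a corner of an oriented polygonal curve {\it marked\/} if $l$ lies in the interior of the cone spanned by the directions of its two segments. For a closed curve $C$, the parity of the number $c(C)$ of marked corners is that of the rotation number \cite{GrSh}. Given a directed path $P$ from $b_i$ to $b_j$, possibly with repeated edges, close it to a curve $C_P$ by going counterclockwise along the polygon from $b_j$ to $b_i$, and put
\[
w_P=(-1)^{c(C_P)-1}\prod_{e\in P}w_e .
\]
The {\it boundary measurement\/} $M(i,j)$ is the sum of $w_P$ over all such paths. These power series form a $k\times m$ matrix $M_N$.

Let $s(i,j)$ be the number of elements of $I$ strictly between $i$ and $j$, and put
\[
m_{ij}=(-1)^{s(i,j)}M(i,j),\qquad m_{ii'}=\delta_{ii'}\qquad (i,i'\in I,\ j\in J).
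\]
The row span of the $k\times n$ matrix $(m_{ir})$ is denoted by $X_N$. It lies in the open cell $G_k^I(n)$ of the Grassmannian $G_k(n)$ on which the Pl\"ucker coordinate indexed by $I$ is nonzero. We also regard $m_{ij}$ as coordinates on this cell. With $\nu_r=|I\cap[1,r]|$ we have
\begin{equation}\label{sij}
(-1)^{s(i,j)}=(-1)^{\nu_i+\nu_j}\s(j-i).
\end{equation}

\subsection{Boundary measurements via the adjacency matrix}
All the signs above can be moved into the weights.

\begin{lemma}\label{signs}
One can choose $z_e=\pm w_e$, $e\in E$, so that $(-1)^{s(i,j)}w_P=\prod_{e\in P}z_e$ for every path $P$ from any source $b_i$ to any sink $b_j$.
\end{lemma}

\begin{proof}
The corner of $C_P$ at a white vertex is determined by the edge along which $P$ leaves it, and the corner at a black vertex by the edge along which $P$ enters it. The corners at $b_i$ and $b_j$ are determined by the first and the last edge. Hence the signs contributed by these corners, and by the bends inside edges, can be assigned to edges independently of $P$.

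The remaining corners are those of the polygon passed on the way from $b_j$ to $b_i$. Let $T_r$ be the number of marked corners of the polygon among $b_1,\dots,b_r$; by convexity, $T_n=1$. We pass $T_{i-1}-T_j$ marked corners if $j<i$, and $T_{i-1}-T_j+1$ if $j>i$. Together with the extra $-1$ in $w_P$, they give the sign $(-1)^{T_{i-1}+T_j}\s(j-i)$. Its product with \eqref{sij} is a sign depending on $i$ times a sign depending on $j$. Assign these two signs to the edges at $b_i$ and $b_j$.
\end{proof}

Let $Z$ be the $V\times V$ adjacency matrix with the entry $z_e$ in position $e=(v,v')$, and let
\[
\Gamma=(\one-Z)^{-1}=\one+Z+Z^2+\cdots .
\]
Thus $\Gamma(v,v')$ is the sum of $\prod z_e$ over all paths from $v$ to $v'$, and Lemma~\ref{signs} says that
\begin{equation}\label{green}
m_{ir}=\Gamma(b_i,b_r),\qquad i\in I,\quad r\in[1,n].
\end{equation}
In particular, $M_N\colon\EE_N\to\Mat_{k,m}$ and $X_N\colon\EE_N\to G_k(n)$ are rational maps. If $\det(\one-Z)\ne0$, then $X_N$ consists of the boundary values of the functions $u$ on $V$ such that
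\begin{equation}\label{system}
u(v')=\sum_{e=(v,v')}u(v)z_e\qquad\text{whenever $v'$ is not a source},
\end{equation}
because \eqref{system} means that the row vector $u(\one-Z)$ is supported on the sources.

The next lemma will give both the Jacobi identity and the uniqueness of the induced bracket.

\begin{lemma}\label{dense}
The union of the images of $X_N$, $N\in\Net_{I,J}$, is dense in $G_k(n)$.
\end{lemma}

\begin{proof}
Consider networks in $\Net_{I,J}$ in which no edge joins two boundary vertices. To get one, join a source to an adjacent sink by a path going the long way around the disk, and attach each of the other boundary vertices to this path by an edge. Let $\mathcal C$ be the closure of the set of points $X_N$ given by such networks and by weights with $\det(\one-Z)\neq0$.

For $|r-s|=1$, subdivide the edges at $b_r$ and $b_s$, giving the weight $z=1$ to the parts next to the boundary. Add a bridge of weight $z=t$ directed from the first new vertex to the second. The new network $N'$ is again of the above kind, and its determinant is nonzero for all but finitely many $t$. A solution of \eqref{system} on $N$ gives a solution on $N'$ with the same boundary values, except that $u(b_s)$ becomes $u(b_s)+tu(b_r)$ if $b_s$ is a sink and $u(b_s)-tu(b_r)$ if $b_s$ is a source. Hence $X_{N'}=X_N(\one\pm tE_{rs})$, where $E_{rs}$ is the matrix unit. So $\mathcal C$ is invariant under all the matrices $\one+tE_{rs}$, $|r-s|=1$. They generate $SL_n$, which is transitive on $G_k(n)$.
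\end{proof}

\section{Universal brackets on edge weights and induced brackets on $\Mat_{k,m}$}\label{matrices}

\subsection{Brackets on edge weights}
Denote the edges at an internal vertex $v$ by $v1,v2,v3$ in clockwise order, where $v1$ is the incoming edge if $v$ is white and the outgoing edge if $v$ is black. In \cite{GSV2}, each weight $w_e$ is the product of two variables attached to the ends of $e$. The variables at $v$ satisfy $\{x_v^a,x_v^b\}=\alpha_{ab}x_v^ax_v^b$ if $v$ is white and $\{x_v^a,x_v^b\}=\beta_{ab}x_v^ax_v^b$ if $v$ is black, and variables at different vertices commute. Here $(\alpha_{ab})$ and $(\beta_{ab})$ are arbitrary skew-symmetric $3\times3$ matrices. In terms of $D_e=w_e\,\partial/\partial w_e=z_e\,\partial/\partial z_e$, the resulting {\it universal\/} Poisson bracket on $\EE_N$ is
\begin{equation}\label{univ}
\{F,F'\}_N=\sum_{v\ \rm white}\sum_{a,b}\alpha_{ab}\,D_{va}F\,D_{vb}F'
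+\sum_{v\ \rm black}\sum_{a,b}\beta_{ab}\,D_{va}F\,D_{vb}F' .
\end{equation}
Throughout the paper,
\begin{equation}\label{ab}
\alpha=\alpha_{23}+\alpha_{13}-\alpha_{12},\qquad \beta=\beta_{23}+\beta_{13}-\beta_{12}.
\end{equation}

\subsection{Brackets of boundary measurements}
For $n$-vectors $a,a'$ put
\[
\langle a,a'\rangle=\sum_{r,s=1}^n\s(r-s)\,a_ra'_s .
\]
Let $\e_1,\dots,\e_n$ be the standard basis. For $i,i'\in I$ and $j,j'\in J$ define
\begin{equation}\label{ss}
s_\times(i,j,i',j')=\tfrac12\langle \e_j-\e_i,\e_{j'}-\e_{i'}\rangle,\qquad
s_=(i,j,i',j')=s_\times(i',j,i,j').
\end{equation}
On vectors with zero sum the form $\langle\cdot,\cdot\rangle$ is invariant under cyclic shifts, so $s_\times$ depends only on the cyclic order of its arguments. It is the intersection index of the chords $b_ib_j$ and $b_{i'}b_{j'}$. Namely, it equals $1$ if $i',i,j',j$ are distinct and go counterclockwise, equals $\frac12$ if this configuration degenerates by exactly one of the equalities $i'=i$, $j'=j$, changes sign when the chords are interchanged, and vanishes for disjoint chords. Thus $s_\times$ and $s_=$ are the functions listed case by case in \cite[Section 3.3]{GSV2}.

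\begin{theorem}[{\cite[Theorems 3.2, 3.3]{GSV2}}]\label{main}
The relations
\begin{multline}\label{bracket}
\{M(i,j),M(i',j')\}=(\alpha-\beta)\,s_=(i,j,i',j')\,M(i,j')M(i',j)\\
+(\alpha+\beta)\,s_\times(i,j,i',j')\,M(i,j)M(i',j')
\end{multline}
define a Poisson bracket on $\Mat_{k,m}$. It is the only one for which all the maps $M_N$, $N\in\Net_{I,J}$, are Poisson with respect to \eqref{univ}.
\end{theorem}

\begin{proof}
A {\it flow\/} is a function $\varphi$ on $E$ with $\varphi_{v1}=\varphi_{v2}+\varphi_{v3}$ at every internal vertex; its values may be rational functions of the weights. Its {\it boundary\/} $\partial\varphi$ is the $n$-vector whose $r$th entry is the value of $\varphi$ on the edge at $b_r$, negated if $b_r$ is a source.

Counting how many times a path from $b_i$ to $b_j$ traverses each edge, we get a flow with boundary $\e_j-\e_i$. The operator $D_e$ multiplies the weight of the path by the value of this flow on $e$. Therefore $\varphi^{ij}_e=D_em_{ij}$ is a flow, and
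\begin{equation}\label{bdry}
\partial\varphi^{ij}=m_{ij}(\e_j-\e_i).
\end{equation}
Cutting the paths at a traversal of $e=(v,v')$, we also get
\begin{equation}\label{factor}
\varphi^{ij}_e=\Gamma(b_i,v)\,z_e\,\Gamma(v',b_j).
\end{equation}

For two flows put $[\varphi,\psi]_v=\varphi_{v2}\psi_{v3}-\varphi_{v3}\psi_{v2}$ and
\[
\WW(\varphi,\psi)=\sum_{v\ \rm white}[\varphi,\psi]_v,\qquad
\BB(\varphi,\psi)=\sum_{v\ \rm black}[\varphi,\psi]_v .
\]
If $\varphi_e=D_eF$ and $\psi_e=D_eF'$ are flows, then eliminating $\varphi_{v1}$ and $\psi_{v1}$ from \eqref{univ} gives
\begin{equation}\label{WB}
\{F,F'\}_N=\alpha\,\WW(\varphi,\psi)+\beta\,\BB(\varphi,\psi).
\end{equation}
The sum of the two forms is given by a discrete Stokes formula.

\begin{lemma}\label{stokes}
For any two flows, $(\WW+\BB)(\varphi,\psi)=\langle\partial\varphi,\partial\psi\rangle$.
\end{lemma}

\begin{proof}
Let $L_e$ and $R_e$ be the faces to the left and to the right of $e$. Since the disk is simply connected, there are functions $g,h$ on the faces with $\varphi_e=g(L_e)-g(R_e)$ and $\psi_e=h(L_e)-h(R_e)$. Put
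\[
\omega_e=g(L_e)h(R_e)-g(R_e)h(L_e).
\]
At a white vertex $L_{v1}=L_{v2}$, $R_{v2}=L_{v3}$ and $R_{v3}=R_{v1}$, and expanding the determinant gives $[\varphi,\psi]_v=\omega_{v2}+\omega_{v3}-\omega_{v1}$. Reversing the three edges, we get $[\varphi,\psi]_v=\omega_{v1}-\omega_{v2}-\omega_{v3}$ at a black vertex. In both cases outgoing edges appear with plus and incoming edges with minus. Hence the sum over all internal vertices equals the sum of $\omega_e$ at the sinks minus the sum of $\omega_e$ at the sources.

Let $g_r,h_r$ be the values of $g,h$ on the face adjacent to the arc from $b_r$ to $b_{r+1}$, with indices modulo $n$; we may assume that $g_0=h_0=0$. Then $a=\partial\varphi$ and $a'=\partial\psi$ have the entries $a_r=g_r-g_{r-1}$ and $a'_r=h_r-h_{r-1}$, and the sum in question is
\[
\sum_{r=1}^n(g_rh_{r-1}-g_{r-1}h_r)=\sum_{r=1}^n(a_rh_{r-1}-g_{r-1}a'_r)
=\sum_{s<r}(a_ra'_s-a_sa'_r).\qedhere
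\]
\end{proof}

Now we interchange the sources. At a white vertex $v$, both $v2$ and $v3$ start at $v$. By \eqref{factor}, the determinant $[\varphi^{ij},\varphi^{i'j'}]_v$ depends on $i,i'$ only through the factor $\Gamma(b_i,v)\Gamma(b_{i'},v)$, so it is symmetric in $i,i'$. At a black vertex, both $v2$ and $v3$ end at $v$, so the determinant is symmetric in $j,j'$. Since it changes sign when the two flows are interchanged, it is then skew-symmetric in $i,i'$. Consequently,
\begin{equation}\label{swap}
(\WW-\BB)(\varphi^{ij},\varphi^{i'j'})=(\WW+\BB)(\varphi^{i'j},\varphi^{ij'}).
\end{equation}
From Lemma~\ref{stokes}, \eqref{bdry} and \eqref{swap} we obtain
\begin{align*}
(\WW+\BB)(\varphi^{ij},\varphi^{i'j'})&=2s_\times(i,j,i',j')\,m_{ij}m_{i'j'},\\
(\WW-\BB)(\varphi^{ij},\varphi^{i'j'})&=2s_=(i,j,i',j')\,m_{ij'}m_{i'j},
\end{align*}
and \eqref{WB} becomes
\begin{multline}\label{mbracket}
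\{m_{ij},m_{i'j'}\}_N=(\alpha-\beta)\,s_=(i,j,i',j')\,m_{ij'}m_{i'j}\\
+(\alpha+\beta)\,s_\times(i,j,i',j')\,m_{ij}m_{i'j'} .
\end{multline}

By \eqref{sij}, passing from $m_{ij}$ to $M(i,j)$ only multiplies the coefficient $s_=$ by $\s\bigl((j-i)(j-i')(j'-i)(j'-i')\bigr)$. This sign is negative only if $i,i'$ alternate with $j,j'$ around the circle. In that case the chords $b_{i'}b_j$ and $b_ib_{j'}$ are disjoint and $s_==0$. So \eqref{mbracket} is equivalent to \eqref{bracket}.

We have shown that every $M_N$ takes the Poisson bivector of $\EE_N$ to the bivector $\pi$ defined by \eqref{bracket}. Hence $\pi$ satisfies the Jacobi identity at all points of the image of $M_N$, and any bracket making $M_N$ Poisson agrees with $\pi$ at these points. By Lemma~\ref{dense}, such points are dense in $\Mat_{k,m}$.
\end{proof}

\section{R-matrix brackets on $GL_n$ and on $G_k(n)$}\label{grass}

\subsection{The Sklyanin bracket}
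Define operators on $\mathfrak{gl}_n$ by
\begin{gather*}
R_0(E_{rs})=\s(s-r)E_{rs},\qquad S(E_{rs})=\delta_{rs}\sum_{p=1}^n\s(r-p)E_{pp},\\
R=(\beta-\alpha)R_0+(\alpha+\beta)S .
\end{gather*}
Here $R_0$ is the standard R-matrix and $S$ is a skew-symmetric Cartan term, see \cite{ReST}. Put $\rho(\xi,\eta)=\frac12\Tr(R(\xi)\eta)$, that is,
\[
2\rho(\xi,\eta)=\sum_{r,s}\s(r-s)\bigl((\alpha-\beta)\xi_{rs}\eta_{sr}+(\alpha+\beta)\xi_{rr}\eta_{ss}\bigr).
\]
If $f,f'$ are columns, $u,u'$ are rows and $*$ is the entrywise product of vectors, this reads
\begin{equation}\label{rankone}
2\rho(fu,f'u')=(\alpha-\beta)\langle u'*f,u*f'\rangle+(\alpha+\beta)\langle u*f,u'*f'\rangle .
\end{equation}

The gradients of a function $F$ on $\Mat_n$ are defined by
\begin{equation}\label{grad}
\Tr(\nabla F(A)\xi)=\tfrac{d}{dt}F(e^{t\xi}A)\big|_{t=0},\qquad
\Tr(\nabla'F(A)\xi)=\tfrac{d}{dt}F(Ae^{t\xi})\big|_{t=0},
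\end{equation}
and the {\it Sklyanin bracket\/} of $R$ is
\begin{equation}\label{skl}
\{F,F'\}=\rho(\nabla'F,\nabla'F')-\rho(\nabla F,\nabla F').
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{GSV2}}]\label{square}
The bracket \eqref{skl} is Poisson. For any network with $2n$ boundary vertices and $I=[1,n]$, the matrix $A_{pq}=M(n+1-p,n+q)$ defines a Poisson map from $\EE_N$ to $\Mat_n$ with this bracket.
\end{theorem}

\begin{proof}
We have $\nabla'A_{pq}=\e_q(\e_p^TA)$ and $\nabla A_{pq}=(A\e_q)\e_p^T$. So \eqref{rankone} turns \eqref{skl} into
\begin{multline*}
2\{A_{pq},A_{p'q'}\}=(\alpha-\beta)\bigl(\s(q-q')+\s(p-p')\bigr)A_{pq'}A_{p'q}\\
+(\alpha+\beta)\bigl(\s(q-q')-\s(p-p')\bigr)A_{pq}A_{p'q'} .
\end{multline*}
When all sources precede all sinks, $2s_\times(i,j,i',j')=\s(j-j')+\s(i-i')$. Hence the last formula is \eqref{bracket}, and Theorem~\ref{main} applies.
\end{proof}

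\begin{remark}
The R-matrix printed in \cite[Section 4.2]{GSV2} is $R/2$ with $\alpha$ and $\beta$ interchanged, so the two families of R-matrices are the same. We use the parametrization that matches \eqref{bracket}, which is exactly the formula of \cite[Theorem 3.3]{GSV2}.
\end{remark}

\subsection{The bracket on the Grassmannian}
The group $GL_n$ acts on $G_k(n)$ on the right. Therefore the second formula in \eqref{grad} defines $\nabla'F$ for functions on $G_k(n)$, and
\begin{equation}\label{global}
\PP_{\alpha,\beta}(F,F')=\rho(\nabla'F,\nabla'F')
\end{equation}
defines a bivector field on the whole Grassmannian.

\begin{theorem}[{\cite[Theorem 4.3]{GSV2}}]\label{gr}
{\rm(i)} $\PP_{\alpha,\beta}$ is a Poisson bracket. It is the only one on $G_k(n)$ for which $X_N$ is Poisson for all networks $N$ with $k$ sources and $n-k$ sinks.

{\rm(ii)} On every cell $G_k^I(n)$, the brackets of the coordinates $m_{ij}$ are given by the right hand side of \eqref{mbracket}.
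\end{theorem}

\begin{proof}
Let $u_i$ be the row of the matrix $(m_{ir})$ indexed by $i$, and let $f_j=\e_j-\sum_{i\in I}m_{ij}\e_i$. Multiply $(m_{ir})$ on the right by $e^{t\xi}$, and restore the identity matrix in the columns $I$ by row operations. The derivative of $m_{ij}$ at $t=0$ is
\[
(u_i\xi)_j-\sum_{i'\in I}(u_i\xi)_{i'}m_{i'j}=u_i\xi f_j ,
\]
so $\nabla'm_{ij}=f_ju_i$. Moreover, $u_i*f_j=m_{ij}(\e_j-\e_i)$. Now \eqref{rankone} and \eqref{ss} give (ii). Since the cells are dense and cover $G_k(n)$, (i) follows from (ii) and Theorem~\ref{main}.
\end{proof}

\subsection{The action of $GL_n$}
Once the bracket has the form \eqref{global}, its homogeneity follows by the usual cancellation for R-matrix brackets.

\begin{theorem}[{cf.\ \cite[Theorem 4.8]{GSV2}}]\label{homog}
The bracket \eqref{skl} makes $GL_n$ a Poisson--Lie group, and $(G_k(n),\PP_{\alpha,\beta})$ is a Poisson homogeneous space of this group.
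\end{theorem}

\begin{proof}
For functions $F_1,F_2$ on $G_k(n)$ put $\Phi_a(X,A)=F_a(XA)$. By \eqref{grad}, $\nabla'_X\Phi_a=\nabla_A\Phi_a$ and $\nabla'_A\Phi_a=(\nabla'F_a)(XA)$. The bracket of $\Phi_1$ and $\Phi_2$ on $G_k(n)\times GL_n$ is
\[
\rho(\nabla'_X\Phi_1,\nabla'_X\Phi_2)-\rho(\nabla_A\Phi_1,\nabla_A\Phi_2)+\rho(\nabla'_A\Phi_1,\nabla'_A\Phi_2).
\]
The first two terms cancel, and the third is $\PP_{\alpha,\beta}(F_1,F_2)(XA)$. So the action is a Poisson map. The same computation applies to the multiplication in $GL_n$, where in addition $\nabla_X\Phi_a=(\nabla F_a)(XA)$.
\end{proof}

\section{Compatibility with the cluster algebra on the Grassmannian}\label{cluster}

\subsection{Seeds and compatible brackets}
We abbreviate $\{f,g\}/(fg)$ to $\{\log f,\log g\}$ and put $[b]_+=\max(b,0)$. A {\it seed\/} consists of independent functions $x_1,\dots,x_\ell$, the first $d$ of which are {\it mutable\/}, and of an integer $d\times\ell$ matrix $\wB=(b_{ar})$ whose left $d\times d$ block is skew-symmetric. For $a\le d$ put $\tau_a=\prod_rx_r^{b_{ar}}$. The {\it mutation\/} at $a$ replaces $x_a$ by
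\[
x'_a=(1+\tau_a)\,x_a^{-1}\prod_rx_r^{[-b_{ar}]_+}.
\]
It negates the $a$th row and column of $\wB$ and adds $b_{sa}[-b_{ar}]_++[b_{sa}]_+b_{ar}$ to every other entry $b_{sr}$. A Poisson bracket is {\it compatible\/} with the cluster algebra of a seed if the matrix $\Omega=(\{\log x_r,\log x_s\})$ is constant for every seed obtained from it by mutations.

The following criterion is from \cite{GSV1}; we include its proof, in the matrix form of \cite{BZ}.

\begin{lemma}\label{criterion}
If $\Omega$ is constant for one seed and $\{\log\tau_a,\log x_r\}=c\,\delta_{ar}$ for all $a\le d$, $r\le\ell$, then the bracket is compatible with the cluster algebra.
\end{lemma}

\begin{proof}
The second assumption means that $\wB\Omega=c\,[\one\ 0]$. Let $U$ differ from the $\ell\times\ell$ identity matrix only in row $a$, where $U_{aa}=-1$ and $U_{ar}=[-b_{ar}]_+$ for $r\ne a$. Let $U_0$ be its upper left $d\times d$ block. Both matrices are involutions, and the mutation at $a$ takes $\wB$ to $U_0^T\wB U$. Since $1+\tau_a$ commutes with all $x_r$, $r\ne a$, it takes $\Omega$ to $U\Omega U^T$. The product of the new matrices is $c\,U_0^T[\one\ 0]U^T=c\,[\one\ 0]$, so both assumptions are preserved.
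\end{proof}

We now recall the seed of \cite{GSV1}. Represent the points of the cell $G_k^{[1,k]}(n)$ by matrices $[\one\ Y]$. For $p\in[1,k]$ and $q\in[1,m]$ put $l=\min(p-1,m-q)$, and let $f_{pq}$ be $(-1)^{(k-p)(l-1)}$ times the minor of $Y$ with rows $[p-l,p]$ and columns $[q,q+l]$. Put $f_{pq}=1$ if $p=0$ or $q=m+1$. The mutable variables are $f_{ab}$ with $a\in[1,k-1]$, $b\in[2,m]$, and $\wB$ is specified by
\begin{equation}\label{tau}
\tau_{ab}=\frac{f_{a+1,b-1}\,f_{a,b+1}\,f_{a-1,b}}{f_{a,b-1}\,f_{a+1,b}\,f_{a-1,b+1}}
=\frac{t_{ab}\,t_{a+1,b-1}}{t_{a,b-1}\,t_{a+1,b}},
\qquad\text{where}\quad t_{pq}=\frac{f_{pq}}{f_{p-1,q+1}} .
\end{equation}

\subsection{Hooks and compatibility}

\begin{theorem}[{\cite[Theorem 5.4]{GSV2}}]\label{compat}
For all $\alpha$ and $\beta$, the bracket $\PP_{\alpha,\beta}$ is compatible with the cluster algebra of the seed $(f_{pq})$.
\end{theorem}

\begin{proof}
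Take a grid with $k$ rows directed east and $m$ columns directed north. Number the rows from the top and the columns from the right. Row $p$ goes from the source $b_p$ to column $1$, and column $q$ goes from row $k$ to the sink $b_{k+q}$. Replace each crossing of degree four by a black vertex that receives the two incoming edges, followed by a white vertex that emits the two outgoing ones. Regard the corner $(k,1)$ as a bend of an edge. We get a perfect network $N$. Its {\it hook\/} $H_{pq}$ is the path that follows row $p$ and then column $q$.

\begin{lemma}\label{hooks}
The pullback of $t_{pq}$ under $X_N$ is, up to sign, the weight of $H_{pq}$. The map $X_N$ is dominant.
\end{lemma}

\begin{proof}
By Lindstr\"om's lemma \cite{Li}, a minor of the path matrix of an acyclic network is a signed sum of the weights of vertex-disjoint families of paths between the corresponding sources and sinks. For $f_{pq}$, planarity forces such a family to join row $p-s$ to column $q+s$ for all $s\in[0,l]$. The path with $s=l$ starts in the top row or ends in the leftmost column, so it is a hook. If the $s$th path is a hook, then the $(s-1)$st cannot turn north before column $q+s-1$ without meeting it, and is a hook too. Hence the family is unique, which gives the first claim.

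The edge along which $H_{pq}$ reaches the crossing $(p,q)$ belongs only to the hooks $H_{pq'}$ with $q'\le q$. So the $km$ hook weights are algebraically independent, and the second claim follows.
\end{proof}

We may therefore compute $\{\log t_{pq},\log t_{p'q'}\}$ by applying \eqref{WB} to the flows of the two hooks. By Lemma~\ref{stokes},
\[
\WW+\BB=\s(p-p')+\s(q-q').
\]
Two hooks in the same row never merge, so $\BB=0$ for them. Two hooks in the same column never part, so $\WW=0$. Any other two hooks are disjoint or cross once, and then $\WW=\BB$: in the case of a crossing, each of the two equals $\pm1$ and their sum is $\pm2$. Thus
\begin{multline}\label{tt}
2\{\log t_{pq},\log t_{p'q'}\}=(\alpha+\beta)\bigl(\s(p-p')+\s(q-q')\bigr)\\
+(\alpha-\beta)\bigl(\delta_{pp'}\s(q-q')-\delta_{qq'}\s(p-p')\bigr).
\end{multline}
Since $f_{pq}=\prod_{s=0}^lt_{p-s,q+s}$, the matrix $\Omega$ of the seed $(f_{pq})$ is constant.

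By \eqref{tau}, $\log\tau_{ab}$ is a mixed second difference of $\log t$. This difference annihilates the first term in \eqref{tt}. Applied to the second term, it gives
\begin{align*}
\{\log\tau_{ab},\log t_{pq}\}
&=\tfrac{\alpha-\beta}2\bigl((\delta_{ap}-\delta_{a+1,p})(\delta_{bq}+\delta_{b-1,q})\\
&\qquad\qquad+(\delta_{ap}+\delta_{a+1,p})(\delta_{bq}-\delta_{b-1,q})\bigr)\\
&=(\alpha-\beta)(\delta_{ap}\delta_{bq}-\delta_{a+1,p}\delta_{b-1,q}).
\end{align*}
The sum of these expressions over the factors of $f_{pq}$ telescopes to
\[
\{\log\tau_{ab},\log f_{pq}\}=(\alpha-\beta)\,\delta_{ap}\delta_{bq},
\]
and Lemma~\ref{criterion} completes the proof.
\end{proof}

\end{document}
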